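# Primal-Dual Online Algorithms for Facility Leasing: Tight Deterministic Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online facility leasing, first studied by Nagarajan and Williamson, generalizes both the Parking Permit Problem and online facility location. With $K$ lease types and $n$ clients, the best known deterministic competitive ratio is $O(K\log n)$, roughly the product of the ratios of these two special cases. The known lower bound is their sum. We show that the sum is the correct answer. Our deterministic primal-dual algorithm is $O(K+\log n/\log\log n)$-competitive for arbitrary leasing costs and durations, which is optimal for every $K\le\log n$. When each cost is a facility factor times a type factor, we determine the deterministic ratio up to constants for all $K$ and $n$.

## 1 Introduction

Facility leasing is a basic online problem in which an algorithm must decide both *where* to provide a resource and *for how long*. If there is only one location, it is the Parking Permit Problem (PPP). If leases never expire, it is online facility location. Both special cases are well understood. In this paper, we determine how their difficulties combine.

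Suppose that you run a service whose users appear one at a time across a network. You can rent a server at any of several sites under one of $K$ contracts. Each contract has its own duration, and its price depends on the site. Every user must be connected to a currently rented server, at a cost equal to the distance between them. Which servers should you rent, and under which contracts?

The deterministic competitive ratio is $K$ for the PPP [5] and $\Theta(\log n/\log\log n)$ for online facility location [7]. In 2008, Nagarajan and Williamson [12] gave an $O(K\log n)$-competitive algorithm for facility leasing. To our knowledge, this has remained the best deterministic bound in terms of $K$ and $n$. The product arises because clients can approach an optimal facility through many distance scales, and the algorithm may solve a new parking permit instance at each scale. We show that it suffices to pay for the PPP a constant number of times.

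### 1.1 Our Results

Table 1 compares our results with earlier work. We call the costs *separable* if leasing facility $i$ with type $k$ costs $f_iC_k$. This includes the case where all facilities have the same price list.

| | Arbitrary costs | Separable costs |
|---|---|---|
| Previous upper bound | $O(K\log n)$ [12] | $O(K\log n)$ [12] |
| **New upper bound** | $O\big(K+\frac{\log n}{\log\log n}\big)$ | $O\big(\min\{K,\log n\}+\frac{\log n}{\log\log n}\big)$ |
| Lower bound [7, 11, 13] | $\Omega\big(\min\{K,\log n\}+\frac{\log n}{\log\log n}\big)$ | $\Omega\big(\min\{K,\log n\}+\frac{\log n}{\log\log n}\big)$ |

*Table 1: Deterministic competitive ratios for online metric facility leasing.*

**Theorem 1.** *There is a deterministic polynomial-time algorithm for online metric facility leasing with competitive ratio $O(K+\log n/\log\log n)$. It does not need to know $n$.*

In particular, up to $\log n/\log\log n$ lease types come for free: the ratio is then of the same order as without leasing, and is optimal even among randomized algorithms. For separable costs, the dependence on $K$ eventually disappears.

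**Theorem 2.** *For separable costs, there is such an algorithm with competitive ratio $O(\min\{K,\log n\}+\log n/\log\log n)$.*

The matching lower bound follows from known results, and we include it for completeness.

**Theorem 3.** *Every deterministic algorithm has competitive ratio $\Omega(\min\{K,\log n\}+\log n/\log\log n)$, even if all facilities have the same price list.*

Thus Theorem 1 is tight for all $K\le\log n$, and Theorem 2 is tight for all $K$. We do not determine the ratio when the costs are non-separable and $K$ is much larger than $\log n$.

Section 2 presents a simple algorithm that still loses a product, and serves as a warm-up. Section 3 contains the main new idea. Certain leases are paid for twice, and the second copy is stored for later. This lets a short lease type skip the scales it has already explored, and frees the budget for longer types.

### 1.2 Related Work

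#### 1.2.1 Leasing Problems

Meyerson [11] introduced the PPP and showed that its competitive ratio is $\Theta(K)$ for deterministic algorithms and $\Theta(\log K)$ for randomized ones. Naor, Umboh and Williamson [13] sharpened his deterministic lower bound to $\Omega(\log n)$ in terms of the length of the instance. Coester and Turoczy [5] proved that the deterministic ratio is exactly $K$, and found the randomized ratio up to an additive constant. They avoid the customary reduction to nested lease intervals, and we follow them in this.

Anthony and Gupta [2] introduced offline facility leasing. Nagarajan and Williamson [12] gave a 3-approximation for it, along with the online algorithm mentioned above. Kling, Meyer auf der Heide and Pietrzyk [9] (see also [1]) obtained an online guarantee expressed through the longest lease duration instead of $n$.

A similar gap between a product and a sum is known for Steiner tree leasing [3, 11]. Our results do not close that gap.

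#### 1.2.2 Primal-Dual Algorithms

We refer to Buchbinder and Naor [4] for the online primal-dual method. Online facility location was introduced by Meyerson [10], and Fotakis [7] determined its competitive ratio. The view of dual variables as bids for facilities comes from Jain and Vazirani [8], and was used online by Fotakis [6] and by Nagarajan and Williamson [12].

Our warm-up algorithm adapts these bidding rules and the PPP rule of [5]. Separating distance scales by a polylogarithmic factor is an idea from [7]. The mechanism of Section 3 and its analysis are, to our knowledge, new.

### 1.3 Preliminaries

We are given a metric space $(M,d)$, a finite set of facilities in $M$, and $K$ lease types with durations $D_1,\dots,D_K\in\mathbb Z_{>0}$. Buying the lease $(i,k)$ on day $\tau$ costs $f_{i,k}>0$ and keeps facility $i$ open on days $\tau,\dots,\tau+D_k-1$.

Clients $t=1,\dots,n$ arrive one by one. Client $t$ has a location $v_t$ and a day $\tau_t$, where $\tau_1\le\tau_2\le\cdots$. On arrival, it must be connected to an open facility $i$ at cost $d(v_t,i)$. An algorithm is $\rho$-competitive if $\mathrm{alg}\le\rho\cdot\mathrm{opt}$ on all instances with at most $n$ clients. We assume $n\ge16$, take logarithms to base 2, and write $a^+=\max\{a,0\}$.

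Let $x_{i,k,\tau}$ indicate a purchase and $z_{t,i}$ a connection. The standard relaxation and its dual are as follows.

$$
\begin{aligned}
\textbf{Primal:}\quad\text{minimize}\quad&\sum_{i,k,\tau}f_{i,k}\,x_{i,k,\tau}+\sum_{t,i}d(v_t,i)\,z_{t,i}\\
\text{subject to}\quad&\sum_i z_{t,i}\ge1,\qquad z_{t,i}\le\sum_k\sum_{\tau=\tau_t-D_k+1}^{\tau_t}x_{i,k,\tau},\qquad \mathbf x,\mathbf z\ge0.
\end{aligned}
$$

$$
\begin{aligned}
\textbf{Dual:}\quad\text{maximize}\quad&\sum_t y_t\\
\text{subject to}\quad&\sum_{t:\,\tau_t\in W}\big(y_t-d(v_t,i)\big)^+\le f_{i,k},\qquad \mathbf y\ge0.
\end{aligned}
$$

There is one dual constraint for every lease $(i,k)$ and every set $W$ of $D_k$ consecutive days. We can think of $y_t$ as the price paid by client $t$. The constraint says that, after paying for their connections, the clients of $W$ have no more left over than the lease costs.

We round all costs up to powers of two, losing a factor of 2. For separable costs, we instead round $f_i$ and $C_k$ individually, losing a factor of 4. Among types with the same rounded $C_k$, we then keep only a longest one.

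Our algorithms are given a bound $N\ge n$ and use the parameters

$$
\lambda=\max\big\{64,\lceil(\log N)^{1/3}\rceil\big\},\qquad L=\log_\lambda(2N)+1,\qquad \Lambda=12\kappa,
$$

where $\kappa=K$ for arbitrary costs and $\kappa=\min\{K,\log N+2\}$ for separable costs. Note that $L\le\lambda^3$, and that both $\lambda^2$ and $L$ are $O(\log N/\log\log N)$. A doubling argument, deferred to Appendix A, removes the need for $N$.

**Lemma 4.** *Suppose that, given any $N\ge n$, we have a deterministic polynomial-time $O(\kappa+\log N/\log\log N)$-competitive algorithm. Then Theorems 1 and 2 hold.*

## 2 Warm-Up: Paying for Every Scale

We first give an algorithm that divides each client's budget evenly among the lease types. It will be a subroutine of our main algorithm. We then prove the lower bound.

### 2.1 Basic Primal-Dual Algorithm

The *price* of client $t$ is the cost of the cheapest way to serve it right now:

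$$
y_t=\min\Big\{\min_{i\text{ open}}d(v_t,i),\ \min_{i,k}\big(f_{i,k}+d(v_t,i)\big)\Big\}.
$$

A client of price zero is connected for free and plays no further role. Otherwise, its *radius* $r_t$ is the integer power of $\lambda$ with

$$
\lambda r_t\le y_t<\lambda^2r_t .
$$

For each type $k$, let $p_{t,k}$ be the least cost of a type-$k$ lease within distance $2r_t$ of $v_t$, or $\infty$ if there is none. The *list* of $t$ is

$$
\mathcal L_t=\{(k,p_{t,k}):p_{t,k}\le Ny_t\}.
$$

For $(k,p)\in\mathcal L_t$ we have $y_t\le p+2r_t\le p+y_t/2$, so

$$
y_t\le 2p. \tag{1}
$$

For separable costs, the listed costs are therefore distinct powers of two in $[y_t/2,Ny_t]$. Hence $|\mathcal L_t|\le\kappa$ in both settings.

Finally, the *bid* of $t$ at a point $u$ is

$$
b_t(u)=\big(y_t-\lambda^2d(v_t,u)\big)^+ .
$$

It is positive only if $d(v_t,u)<r_t$. For $\Gamma\ge\lambda^2$ we have $(y_t/\Gamma-d(v_t,i))^+\le b_t(i)/\Gamma$. So $\mathbf y/\Gamma$ is a feasible dual solution provided that

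$$
\sum_{t:\,\tau_t\in W}b_t(i)\le\Gamma f_{i,k}\quad\text{for all $(i,k)$ and all sets $W$ of $D_k$ consecutive days.} \tag{2}
$$

Algorithm 1 records each client's price in *coupons*, which never expire.

> **Algorithm 1: Serve($t$)**
>
> 1. Compute $y_t$, $r_t$ and $\mathcal L_t$. Connect $t$ at total cost $y_t$, buying a lease if necessary.
> 2. For each $(k,p)\in\mathcal L_t$:
>    - Give $t$ a $(k,p)$-coupon of value $y_t$.
>    - For a client $u$ with an unspent $(k,p)$-coupon, let $Q_u$ be the set of unspent $(k,p)$-coupons of clients $s$ with $r_s\ge r_u$ and $d(v_s,v_u)\le4r_s$.
>    - While some $Q_u$ has total value at least $\Lambda p$: spend all coupons in $Q_u$, and buy a type-$k$ lease of cost $p$ within distance $2r_u$ of $v_u$.

**Lemma 5.** *Calling Serve on every client is $O(\kappa\log N/\log\log N)$-competitive.*

We set up the analysis so that it can be reused in Section 3. Everything up to and including (4) remains valid if further leases are bought between the calls to Serve.

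Fix a lease $(i^*,k^*)$ with cost $f=f_{i^*,k^*}$ and duration $D=D_{k^*}$. A *window* is a set of $D$ consecutive days. A radius is *relevant* if it lies in $[f/(\lambda N),\,2f/\lambda]$, so there are at most $L$ relevant radii. Call client $t$ *near* if

$$
d(v_t,i^*)\le2r_t\qquad\text{and}\qquad r_t\ge f/(\lambda N).
$$

A near client has $p_{t,k^*}\le f\le Ny_t$, so it lists $(k^*,p)$ for exactly one $p$, and $p\le f$. By (1), its radius is relevant. A client that is not near either bids zero at $i^*$ or has $y_t<\lambda f/N$. Therefore

$$
\sum_{t\text{ not near}}b_t(i^*)\le\lambda f. \tag{3}
$$

For a set $S$ of clients, write $y(S)=\sum_{t\in S}y_t$ and $b(S)=\sum_{t\in S}b_t(i^*)$, so that $b(S)\le y(S)$. Let $S_W$ be the set of near clients whose day lies in the window $W$.

**Observation 6.** *Suppose that, when $r_t$ is computed, a facility within distance $20\rho$ of $i^*$ is open and $d(v_t,i^*)\le31r_t$. Then $r_t<\rho$.*

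*Proof.* Otherwise $y_t\le31r_t+20\rho\le51r_t<\lambda r_t$, contradicting the definition of $r_t$. ∎

**Lemma 7.** *Let $S\subseteq S_W$ consist of clients that list $(k^*,p)$, and let $t$ be its last client. If at most $q$ distinct radii in $S$ exceed $r_t$, then $y(S)\le(q+1)(\Lambda+2)p$.*

*Proof.* Cut $S$ into rounds in order of arrival, ending a round as soon as its total price reaches $\Lambda p$. By (1), each round has total price at most $(\Lambda+2)p$.

Consider a round other than the last. If $u$ is a client of smallest radius in this round, then every client $s$ of the round has $d(v_s,v_u)\le2r_s+2r_u\le4r_s$. Were all of the round's $(k^*,p)$-coupons unspent, they would lie in $Q_u$ and the while loop would not stop. So once the round's last client has been served, the coupon of some client $s$ of the round has been spent, say as part of $Q_{u'}$.

The type-$k^*$ lease bought at that moment is within distance $2r_{u'}+4r_s+2r_s\le8r_s$ of $i^*$. It was bought during $W$, so it runs until the end of $W$. By Observation 6, all clients of later rounds have radius below $r_s$.

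The rounds before the last thus give a strictly decreasing sequence of radii in $S$, all larger than $r_t$. There are at most $q$ such rounds. ∎

In particular, the clients of $S_W$ that list $(k^*,p)$ have total price at most $L(\Lambda+2)p$. Summing over the powers of two $p\le f$ gives

$$
y(S_W)\le2L(\Lambda+2)f. \tag{4}
$$

*Proof of Lemma 5.* We prove three claims.

1. The algorithm produces a feasible primal solution.
2. Its cost is at most $2\sum_ty_t$.
3. Inequality (2) holds with $\Gamma=\lambda^2+2L(\Lambda+2)$.

Claim 1 holds by Step 1, which costs $\sum_ty_t$ overall. The coupons have total value at most $\kappa\sum_ty_t$, and a lease of cost $p$ in Step 2 uses up coupons worth at least $\Lambda p\ge\kappa p$. This gives Claim 2. Claim 3 follows from (3) and (4). By weak duality, $\mathrm{alg}\le2\Gamma\cdot\mathrm{opt}$. ∎

### 2.2 Lower Bound

Fotakis [7] proved that every online algorithm for metric facility location, even a randomized one, has competitive ratio $\Omega(\log n/\log\log n)$ when all opening costs are equal. This is the special case of our problem in which all leases cost the same and outlast the instance.

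Theorem 3 follows by combining this with the next lemma. The lemma is due to Meyerson [11] and, in this quantitative form, to Naor, Umboh and Williamson [13].

**Lemma 8.** *On a single point, every deterministic algorithm has competitive ratio at least $m/5$, where $m=\min\{K,\lfloor\log_4n\rfloor+1\}$.*

*Proof.* For $j=0,\dots,m-1$, let type $j$ have cost $2^j$ and duration $4^j$. Any further types are copies of these. The instance lasts $4^{m-1}\le n$ days, and a client arrives on each day on which no previously bought lease is running.

Let $A_j$ be the amount the algorithm spends on type $j$. Every day is covered by one of its leases, and no type costs less than $2^{-(m-1)}$ per day. Hence $\mathrm{alg}\ge2^{m-1}$.

Fix $k$, and consider the offline solution that buys a type-$k$ lease whenever a client is uncovered. Its leases occupy disjoint intervals. Each interval, except possibly the last, is covered by leases that the algorithm buys within that interval.

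Give a type-$j$ lease the weight $2^{j-|j-k|}$. This equals $2^k$ if $j\ge k$, and $4^j/2^k$ otherwise. So the algorithm's leases in each such interval have total weight at least $2^k$, and

$$
\mathrm{opt}\le2^k+\sum_j2^{-|j-k|}A_j .
$$

Summing over $k$ gives $m\cdot\mathrm{opt}\le2^m+3\,\mathrm{alg}\le5\,\mathrm{alg}$. ∎

## 3 The Additive Bound

In this section, we replace the product $L\Lambda$ from the warm-up by the sum $L+\Lambda$.

### 3.1 Primal-Dual Algorithm with Markers

Algorithm 1 may collect $\Lambda f$ at each of $L$ radii before it buys a lease close enough to $i^*$. To speed this up, we call a lease type *hot* at a location once it has collected that much at larger radii. A hot type should receive a client's entire price, so that each further radius costs only $O(f)$.

The difficulty is that many types can be hot at once, and we can afford this for only one of them. We choose the cheapest. However, a cheap type may have short leases that expire, become hot again, and pass through all $L$ radii anew. It could then absorb nearly all the budget and starve type $k^*$.

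To prevent this, every lease bought from this extra budget leaves behind a *marker*, which holds a prepaid second copy. When a type becomes hot again, it jumps directly to a marker of locally smallest radius. We will show that each hot period then removes at most one marker close to $i^*$, so only one radius has to be paid for again.

Formally, a pair $(k,p)\in\mathcal L_t$ is *hot for $t$* if

$$
\sum_s b_s(v_t)\ge\Lambda p, \tag{5}
$$

where the sum is over all earlier clients $s$ with

$$
(k,p)\in\mathcal L_s,\qquad \tau_s>\tau_t-D_k,\qquad r_s\ge\lambda^5r_t .
$$

A *marker* $w$ has a location $v_w$, a radius $r_w$ and a value $p_w$. Its *lease* is a lease of longest duration among those of cost at most $p_w$ within distance $14r_w$ of $v_w$. The marker is *suitable* for $(k,p)$ if $p_w=p$ and its lease has duration at least $D_k$. Markers never expire.

> **Algorithm 2: Processing client $t$**
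>
> 1. Compute $y_t$, $r_t$ and $\mathcal L_t$ for the currently open facilities. If $y_t=0$, connect $t$ and stop.
> 2. If some hot pair $(k,p)$ has a suitable marker $w$ with $r_w\le r_t$ and $d(v_w,v_t)\le12r_t$:
>    - While some marker $w'$ suitable for $(k,p)$ has $r_{w'}<r_w$ and $d(v_{w'},v_w)\le12r_w$, set $w\leftarrow w'$.
>    - *Redeem* $w$ for $(k,p)$: buy its lease and delete $w$. Return to Step 1.
> 3. Call Serve($t$).
> 4. If $t$ has a hot pair, let $p$ be the smallest cost in any of its hot pairs.
>    - Client $t$ makes a *$p$-deposit* of amount $y_t$.
>    - If the unspent $p$-deposits of clients $s$ with $r_s=r_t$ and $d(v_s,v_t)\le4r_t$ total at least $p$: spend them, create a marker with location $v_t$, radius $r_t$ and value $p$, and buy its lease.

The values $y_t$, $r_t$ and $\mathcal L_t$ may change after a redemption. Except when discussing a redemption by $t$, we always mean their final values, which are the ones used in Steps 3 and 4. The lease of a new marker exists because $p$ appears in $\mathcal L_t$. Each client creates at most one marker and each return to Step 1 deletes one, so the algorithm runs in polynomial time.

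**Lemma 9.** *Algorithm 2 is $O(\kappa+\log N/\log\log N)$-competitive.*

Together with Lemma 4, this proves Theorems 1 and 2.

*Proof.* Again we prove three claims.

1. Algorithm 2 produces a feasible primal solution.
2. Its cost is at most $4\sum_ty_t$.
3. Inequality (2) holds with $\Gamma=\lambda^2+30(\Lambda+2)+22L$.

Claim 1 holds because every client is connected in Step 1 or Step 3.

For Claim 2, the calls to Serve cost at most $2\sum_ty_t$, as before. A marker of value $p$ uses up deposits totalling at least $p$, and its lease is bought at most twice. All deposits together amount to at most $\sum_ty_t$, so markers cost at most $2\sum_ty_t$.

We prove Claim 3 in Section 3.2. Weak duality then gives $\mathrm{alg}\le4\Gamma\cdot\mathrm{opt}$. ∎

### 3.2 Dual Feasibility

Fix $(i^*,k^*)$ and keep the notation of Section 2.1. Let

$$
B=\max_W b(S_W),
$$

where $W$ ranges over all windows. We will show that $B\le O(\Lambda+L)f+B/2$.

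Call a marker $w$ *central* if $r_w$ is relevant, $p_w\le f$, and $d(v_w,i^*)\le6r_w$. The lease of a central marker is within distance $20r_w$ of $i^*$.

Suppose that client $t$, with current radius $r_t$, redeems a central marker $w$. Step 2 starts at a marker within distance $12r_t$ of $v_t$. Its while loop then moves a total distance of at most $12r_t(1+\lambda^{-1}+\lambda^{-2}+\cdots)\le13r_t$. Hence

$$
r_t\ge r_w\qquad\text{and}\qquad d(v_t,i^*)\le25r_t+6r_w\le31r_t. \tag{6}
$$

We first show that central markers are redeemed rarely.

**Lemma 10.**

1. *While a copy of the lease of a central marker $w$ is running, every central marker that is redeemed has radius below $r_w$.*
2. *Two redemptions of central markers for the same pair $(k,p)$ are at least $D_k$ days apart.*

*Proof.* For the first part, (6) and Observation 6 show that the redeeming client has radius below $r_w$. By (6), so does the marker it redeems.

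For the second part, suppose that $w$ is redeemed on day $\tau$, and $w'$ is redeemed later, on day $\tau'<\tau+D_k$. The lease of $w$ is still running at that time, so $r_{w'}<r_w$. Both markers are central, so $d(v_w,v_{w'})\le12r_w$.

Since $w'$ is suitable for $(k,p)$ and the while loop stopped at $w$, the marker $w'$ did not exist yet when $w$ was redeemed. Its lease was therefore bought, at its creation, on day $\tau$ or later. This lease has duration at least $D_k$, so it is still running on day $\tau'$. The first part now gives $r_{w'}<r_{w'}$, a contradiction. ∎

Condition (5) concerns bids at $v_t$, whereas we need to bound bids at $i^*$. The gap of five scales in its definition makes the two almost equal.

**Lemma 11.** *Suppose that $d(v_t,i^*)\le31r_t$, $r_t\ge f/(\lambda N)$ and $r_s\ge\lambda^5r_t$. Then $|b_s(v_t)-b_s(i^*)|\le y_s/L$. Moreover, if $b_s(v_t)>0$, then $s$ is near.*

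*Proof.* The function $b_s$ is $\lambda^2$-Lipschitz, and

$$
31\lambda^2r_t\le31\lambda^{-3}r_s\le31\lambda^{-4}y_s\le\lambda^{-3}y_s\le y_s/L .
$$

If $b_s(v_t)>0$, then $d(v_s,i^*)<r_s+31r_t\le2r_s$. Also $r_s\ge r_t\ge f/(\lambda N)$. ∎

Now fix a window $W$. Call a client of $S_W$ *hot* if the pair of type $k^*$ in its list is hot for it, and *cold* otherwise. Let $Z$ be the total value of the central markers redeemed on days of $W$. We bound in turn the cold clients, the hot clients, and $Z$.

**Lemma 12.** *The cold clients of $S_W$ bid at most $14(\Lambda+2)f$ in total at $i^*$.*

*Proof.* Fix $p\le f$, and let $t$ be the last cold client of $S_W$ that lists $(k^*,p)$, if there is one. Consider all clients of $S_W$ up to and including $t$ that list this pair. Let $S_1$ contain those of radius below $\lambda^5r_t$, and let $S_2$ contain the rest.

The last client of $S_1$ is $t$, and at most four radii in $S_1$ exceed $r_t$. Lemma 7 gives $b(S_1)\le5(\Lambda+2)p$.

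Every client of $S_2$ appears in the sum (5) for $t$ and $(k^*,p)$. Since $t$ is cold, $\sum_{s\in S_2}b_s(v_t)<\Lambda p$. Lemma 7 gives $y(S_2)\le L(\Lambda+2)p$, so by Lemma 11,

$$
b(S_2)\le\Lambda p+y(S_2)/L\le2(\Lambda+2)p .
$$

Thus the cold clients listing $(k^*,p)$ bid at most $7(\Lambda+2)p$. Summing over the powers of two $p\le f$ completes the proof. ∎

**Lemma 13.** *The hot clients of $S_W$ have total price at most $8Lf+3Z$.*

*Proof.* Each of these clients makes a $p$-deposit of its entire price, for some $p\le f$. Fix such a $p$ and a relevant radius $r$, and consider the $p$-deposits of near clients of radius $r$.

These clients are within distance $4r$ of one another. So whenever one of them deposits and brings their unspent deposits to a total of $p$ or more, all of these are spent. The unspent total is therefore below $p$ between clients, and by (1) it never exceeds $3p$. Any marker on which such deposits are spent has radius $r$ and value $p$, and lies within distance $4r+2r$ of $i^*$. It is thus central.

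We claim that at most one central marker of radius $r$ and value $p$ exists at any time. Suppose that $w$ is such a marker and client $t$ creates another. Then $r_t=r$, $d(v_t,v_w)\le12r$, and $t$ has a hot pair $(k,p)$. There is a type-$k$ lease of cost $p$ within distance $2r$ of $v_t$, and hence within distance $14r$ of $v_w$. So $w$ is suitable for $(k,p)$. But then $t$ would not have passed Step 2, which proves the claim.

Suppose that $X$ central markers of radius $r$ and value $p$ are redeemed during $W$. By the claim, at most $X+1$ are created during $W$. Each of them uses up at most $3p$ of the deposits under consideration, and less than $p$ is left unspent at the end of $W$. The deposits of this kind made during $W$ therefore total at most $3p(X+1)+p=4p+3pX$.

Summing over the at most $L$ relevant radii and the powers of two $p\le f$ gives $8Lf+3Z$. ∎

**Lemma 14.** *We have $Z\le Lf+B/6+(\Lambda+2)f/3$.*

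*Proof.* First consider redemptions for pairs $(k,p)$ with $D_k\ge D$. Each buys a lease that runs until the end of $W$. By the first part of Lemma 10, the radii of these markers strictly decrease. So there are at most $L$ of them, with total value at most $Lf$.

Let $Z'$ be the total value of the remaining redemptions. Consider one of them, made by client $t$ for a pair $(k,p)$ with $D_k<D$. The pair was hot for $t$ at that moment. By (5), (6) and Lemma 11,

$$
\Lambda p\le\sum_s\big(b_s(i^*)+y_s/L\big), \tag{7}
$$

where $s$ ranges over the near clients that list $(k,p)$ and whose day lies in $(\tau_t-D_k,\tau_t]$. These days lie in $W\cup W'$, where $W'$ is the window immediately preceding $W$.

By the second part of Lemma 10, different redemptions for the same pair use disjoint ranges of days. Each client lists at most $\kappa$ pairs, so it appears in at most $\kappa$ of the inequalities (7). Adding them up and applying (4) to $W$ and $W'$, we get

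$$
\Lambda Z'\le\kappa\Big(b(S_W)+b(S_{W'})+\frac{y(S_W)+y(S_{W'})}{L}\Big)\le\kappa\big(2B+4(\Lambda+2)f\big).
$$

Since $\Lambda=12\kappa$, this gives $Z'\le B/6+(\Lambda+2)f/3$. ∎

*Proof of Claim 3 of Lemma 9.* By Lemmas 12, 13 and 14, every window $W$ satisfies

$$
b(S_W)\le14(\Lambda+2)f+8Lf+3Z\le15(\Lambda+2)f+11Lf+B/2 .
$$

Choosing $W$ to attain the maximum $B$ and rearranging yields

$$
B\le\big(30(\Lambda+2)+22L\big)f .
$$

By (3), the clients that are not near add at most $\lambda f\le\lambda^2f$. This proves (2) for the arbitrary lease $(i^*,k^*)$. ∎

## References

[1] S. Abshoff, P. Kling, C. Markarian, F. Meyer auf der Heide and P. Pietrzyk. Towards the price of leasing online. *Journal of Combinatorial Optimization* 32(4):1197–1216, 2016.

[2] B. M. Anthony and A. Gupta. Infrastructure leasing problems. *IPCO*, 2007.

[3] M. Bienkowski, A. Kraska and P. Schmidt. A deterministic algorithm for online Steiner tree leasing. *WADS*, 169–180, 2017.

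[4] N. Buchbinder and J. Naor. The design of competitive online algorithms via a primal-dual approach. *Foundations and Trends in Theoretical Computer Science* 3(2–3):93–263, 2009.

[5] C. Coester and A. Turoczy. Primal-dual online algorithms for the parking permit problem. *ESA*, 2026. arXiv:2607.08262.

[6] D. Fotakis. A primal-dual algorithm for online non-uniform facility location. *Journal of Discrete Algorithms* 5(1), 2007.

[7] D. Fotakis. On the competitive ratio for online facility location. *Algorithmica* 50(1):1–57, 2008.

[8] K. Jain and V. V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. *Journal of the ACM* 48(2), 2001.

[9] P. Kling, F. Meyer auf der Heide and P. Pietrzyk. An algorithm for online facility leasing. *SIROCCO*, 61–72, 2012.

[10] A. Meyerson. Online facility location. *FOCS*, 2001.

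[11] A. Meyerson. The parking permit problem. *FOCS*, 274–284, 2005.

[12] C. Nagarajan and D. P. Williamson. Offline and online facility leasing. *Discrete Optimization* 10(4):361–370, 2013. Preliminary version in *IPCO*, 2008.

[13] J. Naor, S. W. Umboh and D. P. Williamson. Tight bounds for online weighted tree augmentation. *Algorithmica*, 2022. arXiv:1904.11777.

## A Omitted Proofs

*Proof of Lemma 4.* Write $\kappa(N)$ for the value of $\kappa$ given the bound $N$, and let

$$
g(N)=\kappa(N)+\frac{\log N}{\log\log N}.
$$

This function is increasing and unbounded for $N\ge16$. For $j\ge0$, let $N_j$ be the largest integer with $g(N_j)\le2^jg(16)$.

Serve the first $N_0$ clients by a copy of the algorithm with bound $N_0$, the next $N_1$ clients by a fresh copy with bound $N_1$, and so on. Each copy sees a subsequence of the clients, whose optimal cost is at most $\mathrm{opt}$. If copy $J$ is the last one used, the total cost is

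$$
\sum_{j=0}^JO\big(2^jg(16)\big)\cdot\mathrm{opt}=O\big(2^Jg(16)\big)\cdot\mathrm{opt}.
$$

If $J\ge1$, then $n>N_{J-1}$, so $g(n)>2^{J-1}g(16)$. If $J=0$, then $g(n)\ge g(16)$. In both cases the competitive ratio is $O(g(n))$, as required by Theorems 1 and 2.

Finally, $g(N_J)\le2g(n)$, so $\log N_J$ is polynomial in $K$ and $\log n$. The running time therefore remains polynomial. ∎
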